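\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remrk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\clo}[1]{\mathsf{#1}}
\newcommand{\ULC}{\Upsilon}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Ultralocal Closure via Finite Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kearnes and Szendrei's characterization of the
ultralocal closure of a clone, using an ultrapower indexed by finite
partitions.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Baker and Pixley \cite{BP}, the term operations of a
finite algebra with a $d$-ary near unanimity term can be recognized by
testing them at $d-1$ points at a time. For infinite algebras this test is
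too weak, but Vaggione \cite{V} showed that it suffices if it is carried
out in every ultrapower.

Kearnes and Szendrei \cite{KS} determined what such a test detects in an
arbitrary algebra. Let $\lambda$ be finite. Their main theorem says that an
operation $f$ can be interpolated by terms at any $\lambda$ points of any
ultrapower exactly when its domain can be covered by finitely many regions
so that, on any $\lambda$ of them together, $f$ agrees with a single term
operation.

The only earlier proof known to us is the one in \cite{KS}. For an $n$-ary
operation on a set $A$, it works in the space of $n\times\lambda$ matrices
over $A$, where compactness yields a finite cover by sets of matrices. A
separate lemma, \cite[Lemma~3.3]{KS}, translates between such covers and
covers of $A^n$, by projecting onto columns and passing to the atoms of a
finite Boolean algebra.

We index the ultrapower by the candidates for the desired cover, namely the
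finite partitions of $A^n$. If every candidate fails, the failures
themselves form $\lambda$ points of the ultrapower at which $f$ cannot be
interpolated. The matrix space, the intermediate covering condition and the
translation lemma all disappear, and no cover has to be constructed.

This note contains:
\begin{enumerate}
\item The new proof of the characterization (Theorem~\ref{thm-main} and
Corollary~\ref{cor-main}). It uses only the definitions and the existence
of ultrafilters.
\item A brief deduction of Vaggione's theorem (Theorem~\ref{thm-nu}).
\item A shorter proof of the other principal application in \cite{KS},
that simple modules have ultralocally closed clones. It works for all
semisimple modules (Theorem~\ref{thm-module}), while the conclusion fails
for modules in general (Example~\ref{ex-module}).
\end{enumerate}

The pattern of the proof in (1) comes from the usual proof by contradiction
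of the Lebesgue number lemma. Partitions finer than every standard finite
partition are a familiar device in nonstandard analysis, due to Loeb
\cite{L}, and our ultrafilter represents such a partition. No result from
either subject is needed. The easy implication of the characterization is
proved as in \cite{KS}.

\section{Preliminaries}

The terminology is that of \cite{KS}. Let $\clo{C}$ be a clone on a
nonempty set $A$, and let $f\colon A^n\to A$, where $0<n<\omega$. For a
cardinal $\lambda$, the operation $f$ is \emph{$\lambda$-interpolable by
$\clo{C}$} if on each set of at most $\lambda$ points of $A^n$ it agrees
with some $n$-ary member of $\clo{C}$.

Given an ultrafilter $\UU$ on a set $I$, write $f_\UU$ for the operation
that $f$ induces on the ultrapower $A^I/\UU$, and put
$\clo{C}_\UU=\{t_\UU:t\in\clo{C}\}$. The operation $f$ is
\emph{$\lambda$-ultrainterpolable by $\clo{C}$} if $f_\UU$ is
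$\lambda$-interpolable by $\clo{C}_\UU$ for all choices of $I$ and $\UU$.
The operations that have this property for all $\lambda<\kappa$ form the
\emph{$\kappa$-ultraclosure} $\ULC_\kappa(\clo{C})$, and $\clo{C}$ is
\emph{$\kappa$-ultraclosed} if it equals $\ULC_\kappa(\clo{C})$. For
$\kappa=\omega$ one says \emph{ultralocal closure} and \emph{ultralocally
closed}. If $\kappa$ is finite, then
$\clo{C}\subseteq\ULC_\omega(\clo{C})\subseteq\ULC_\kappa(\clo{C})$, so a
$\kappa$-ultraclosed clone is ultralocally closed.

A statement holds for \emph{almost all} $i\in I$ if the set where it holds
belongs to $\UU$. A point of $(A^I/\UU)^n$ is represented by a function
$x\colon I\to A^n$, and $f_\UU$ agrees with $t_\UU$ at this point exactly
when $f(x(i))=t(x(i))$ for almost all $i$. Since $\UU$ is closed under
finite intersections, for finite $\lambda$ the $\lambda$-interpolability of
$f_\UU$ by $\clo{C}_\UU$ reads as follows:
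\begin{equation}\label{eq-def}
\parbox{0.8\textwidth}{For any $x_1,\dots,x_\lambda\colon I\to A^n$ there
is an $n$-ary $t\in\clo{C}$ which agrees with $f$ at
$x_1(i),\dots,x_\lambda(i)$ for almost all $i$.}
\end{equation}

We use two standard facts. A family of subsets of $I$ with the finite
intersection property is contained in an ultrafilter, and an ultrafilter on
$I$ contains a member of each finite cover of $I$.

\section{The characterization of ultralocal closure}

\begin{thm}[{\cite[Theorem~3.1]{KS}}]\label{thm-main}
For a clone $\clo{C}$ on $A$, an operation $f\colon A^n\to A$ with
$0<n<\omega$, and any $\lambda<\omega$, the following are equivalent.
\begin{enumerate}
\item[$(\dagger)_\lambda$] $f$ is $\lambda$-ultrainterpolable by $\clo{C}$.
\item[$(\ddagger)_\lambda$] There is a finite cover of $A^n$ such that, on
each union of at most $\lambda$ of its members, $f$ agrees with some
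$n$-ary operation in $\clo{C}$.
\end{enumerate}
\end{thm}

In view of the definition of $\ULC_\kappa$, this has an immediate
consequence.

\begin{cor}[{\cite[Corollary~3.2]{KS}}]\label{cor-main}
If $0<\kappa\le\omega$, then $f\in\ULC_\kappa(\clo{C})$ if and only if
$(\ddagger)_\lambda$ holds for all $\lambda<\kappa$.
\end{cor}

Call a subset of $A^n$ \emph{good} if $f$ agrees on it with some $n$-ary
member of $\clo{C}$. The empty set is good, because $\clo{C}$ contains the
projections. So both conditions hold for $\lambda=0$, and
$(\ddagger)_\lambda$ asks for a finite cover in which any $\lambda$
members, not necessarily distinct, have a good union.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
$(\ddagger)_\lambda\Rightarrow(\dagger)_\lambda$.
Let $\UU$ be an ultrafilter on $I$ and let
$x_1,\dots,x_\lambda\colon I\to A^n$. As the cover is finite, for each
$\ell$ it has a member $B_\ell$ that contains $x_\ell(i)$ for almost all
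$i$. Any $t\in\clo{C}$ that agrees with $f$ on
$B_1\cup\dots\cup B_\lambda$ satisfies \eqref{eq-def}.

\smallskip
$(\dagger)_\lambda\Rightarrow(\ddagger)_\lambda$.
Let $I$ be the set of partitions of $A^n$ into finitely many nonempty
blocks. The sets
\[
I_Z=\{P\in I: Z\text{ is a union of blocks of }P\}
\qquad(Z\subseteq A^n)
\]
have the finite intersection property: given $Z_1,\dots,Z_k$, group the
points of $A^n$ according to which of these sets contain them. Let $\UU$ be
an ultrafilter on $I$ containing every $I_Z$.

Suppose that $(\ddagger)_\lambda$ fails. Then each $P\in I$ has blocks
$B_1(P),\dots,B_\lambda(P)$ whose union is not good. Pick
$x_\ell(P)\in B_\ell(P)$. By \eqref{eq-def} there is a $t\in\clo{C}$ such
that the set $Z=\{a\in A^n:f(a)=t(a)\}$ contains
$x_1(P),\dots,x_\lambda(P)$ for almost all $P$, and hence for some
$P\in I_Z$. Being a union of blocks of this $P$, the set $Z$ contains all
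of $B_1(P)\cup\dots\cup B_\lambda(P)$. So this union is good, a
contradiction.
\end{proof}

\begin{remrk}
The ultrafilter in the second half of the proof was chosen without
reference to $\clo{C}$, $f$ or $\lambda$. Thus this one ultrapower tests
$\lambda$-ultrainterpolability for all clones on $A$, all $n$-ary
operations and all finite $\lambda$.
\end{remrk}

\section{Near unanimity clones}

An operation $h$ of arity $d\ge3$ is a \emph{near unanimity operation} if
it takes the value $a$ whenever at least $d-1$ of its arguments equal $a$.
As in \cite[Section~4]{KS}, we apply the argument of Baker and Pixley to
the members of a cover. Taking the cover to be minimal replaces the
induction.

\begin{thm}[\cite{V}]\label{thm-nu}
A clone $\clo{C}$ with a $d$-ary near unanimity operation $h$ is
$d$-ultraclosed.
\end{thm}

\begin{proof}
Let $f\in\ULC_d(\clo{C})$ be $n$-ary, and take a cover witnessing
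$(\ddagger)_{d-1}$ with as few members as possible. Any $d$ members
$B_1,\dots,B_d$ have a good union: if $t_j\in\clo{C}$ agrees with $f$ on
$\bigcup_{i\ne j}B_i$, then $h(t_1,\dots,t_d)$ agrees with $f$ on
$\bigcup_iB_i$. So merging two distinct members would give a smaller cover
witnessing $(\ddagger)_{d-1}$. Hence the cover is $\{A^n\}$, and
$f\in\clo{C}$.
\end{proof}

\section{Semisimple modules}

Kearnes and Szendrei proved the next theorem for simple modules
\cite[Theorem~5.1]{KS}, and left open whether simplicity is needed. Like
them, we use Neumann's Lemma \cite{N}: if a group is an irredundant union
of finitely many subgroups, then their intersection has finite index. The
rest of their argument is replaced by one splitting of a submodule, a step
borrowed from the standard proof of the density theorem
\cite[Chapter~XVII, \S3]{La}. We take modules to be unital, since adjoining
an identity to the ring changes neither the submodules nor the clone.

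\begin{thm}\label{thm-module}
If $A$ is a semisimple $R$-module, then its clone $\clo{C}$ of term
operations is $4$-ultraclosed.
\end{thm}

\begin{proof}
Let $f\in\ULC_4(\clo{C})$ be $n$-ary. The $n$-ary members of $\clo{C}$ are
additive and commute with each $R$-endomorphism $e$ of $A$, where $e$ acts
coordinatewise on $A^n$. The same is true of $f$, because the sets
$\{x,y,x+y\}$ and $\{x,e(x)\}$ are good by $(\ddagger)_3$.

By $(\ddagger)_1$ there are $t_1,\dots,t_m\in\clo{C}$ such that the
subgroups $\ker(f-t_j)$ cover $A^n$. Take $m$ minimal, so that their
intersection $K$ has finite index, and choose a finite set $F$ with
$F+K=A^n$. The maps $g=f-t_1$ and $s_j=t_j-t_1$ vanish on $K$, and
\begin{equation}\label{eq-cases}
g(v)\in\{s_1(v),\dots,s_m(v)\}\qquad\text{for all }v\in A^n.
\end{equation}
Let $M$ be the submodule of $A^F$ generated by $s_1|_F,\dots,s_m|_F$. It
suffices to show that $g|_F\in M$. Indeed, $g$ then agrees with some
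$\sum_jr_js_j$ $(r_j\in R)$ on both $F$ and $K$, hence everywhere by
additivity, and so $f=t_1+\sum_jr_js_j\in\clo{C}$.

Suppose that $g|_F\notin M$. Since $A^F$ is semisimple, $M$ is the kernel
of an $R$-endomorphism of $A^F$. Following this by a suitable coordinate
projection, we get an $R$-linear map $\varphi\colon A^F\to A$ with
$\varphi(M)=0$ and $\varphi(g|_F)\ne0$. As $F$ is finite,
$\varphi(u)=\sum_{x\in F}e_x(u(x))$ for some $R$-endomorphisms $e_x$ of
$A$. Put $v=\sum_{x\in F}e_x(x)\in A^n$. The maps $g$ and $s_j$ are
additive and commute with every $e_x$, so
\[
g(v)=\varphi(g|_F)\ne0
\qquad\text{and}\qquad
s_j(v)=\varphi(s_j|_F)=0\quad\text{for all }j.
\]
This contradicts \eqref{eq-cases}.
\end{proof}

Some hypothesis on the module is necessary. The following is a linear
analogue of the alternating group example \cite[Theorem~6.5]{KS}, with
trace in the role of parity.

\begin{exmp}\label{ex-module}
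Let $A$ be the $\mathbb{F}_2$-space with basis $u_i,w_i$ $(i<\omega)$. Let
$E_{ij}$ be the linear map that sends $u_j$ to $w_i$ and all other basis
vectors to $0$. Let $N$ consist of the finite sums $\sum a_{ij}E_{ij}$
whose trace $\sum a_{ii}$ is $0$. Since $E_{ij}E_{kl}=0$ always, the set
$R=\mathbb{F}_2\,\mathrm{id}+N$ is a ring acting on $A$. It does not
contain $E_{00}$, so $E_{00}$ is not a term operation of this module.

Given $\lambda<\omega$, let $p\colon A\to\mathbb{F}_2^{\lambda+1}$ record
the coefficients of $u_0,\dots,u_\lambda$, and cover $A$ by the fibers of
$p$. For any $\lambda$ fibers there is a nonzero vector
$(a_0,\dots,a_\lambda)$ orthogonal to the corresponding values of $p$.
Choose $i$ with $a_i=1$. Then $q=\sum_{j\le\lambda}a_jE_{ij}$ has trace $1$
and vanishes on these fibers, so $E_{00}-q$ lies in $R$ and agrees with
$E_{00}$ on their union. By Corollary~\ref{cor-main}, $E_{00}$ lies in the
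ultralocal closure of the clone of the module. That clone is therefore not
ultralocally closed.
\end{exmp}

\end{document}
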